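\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\Hof}{Hof}

\title{On the Hoffman bound for downsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chv\'atal's conjecture, now a theorem of Chang, Liu and Liu, states that no intersecting subfamily of a downset is larger than its largest star. Ellis, Filmus and Friedgut conjectured that for every downset this can be certified by the weighted Hoffman bound. We disprove their conjecture. We construct downsets for which the weighted Hoffman bound, the Lov\'asz theta number and even Schrijver's theta number exceed the size of the largest star by a constant factor. The construction combines a Hamming ball with the recursive majority function on nine bits.
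\end{abstract}

\section{Introduction}

A family of finite sets is \emph{intersecting} if no two of its members, distinct or not, are disjoint. It is a \emph{downset} if it is closed under taking subsets. All our downsets are finite and have a nonempty member. A \emph{star} of a downset $\D$ consists of the members of $\D$ containing a given point, and $s(\D)$ denotes the largest size of a star. In 1972, Chv\'atal \cite{chvatal} conjectured that every intersecting subfamily of $\D$ has at most $s(\D)$ members. Friedgut, Kahn, Kalai and Keller \cite{fkkk} recast this as a correlation inequality, which was recently proved by Chang, Liu and Liu \cite{cll}. Keevash \cite{keevash} went on to prove a stronger conjecture of Kahn, and Ellis, Filmus and Friedgut \cite{eff} gave a short proof of Chv\'atal's conjecture.

The intersecting subfamilies of $\D$ are the independent sets of its Kneser graph, in which disjoint sets are adjacent, so they can be bounded using eigenvalues. Let $H$ be a real symmetric matrix indexed by $\D$, with all row sums equal to $1$, such that $H(S,T)=0$ whenever $S\cap T\ne\emptyset$. If $\lambda$ is the least eigenvalue of $H$, then every intersecting subfamily of $\D$ has size at most
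$$\frac{-\lambda}{1-\lambda}\,|\D|.$$
The infimum of this quantity over all such $H$ is the \emph{weighted Hoffman bound}, denoted by $\Hof(\D)$. Bounds of this type are sharp in the Erd\H os--Ko--Rado Theorem \cite{lovasz}, in Wilson's theorem on $t$-intersecting families \cite{wilson}, and in analogous theorems for permutations \cite{efp} and graphs \cite{triangle}. Around 2010, Ellis, Filmus and Friedgut made the following conjecture, which appears in \cite{eff} as Conjecture~H.

\begin{conjecture}[Ellis, Filmus and Friedgut]\label{conj}
Every downset $\D$ satisfies $\Hof(\D)=s(\D)$.
\end{conjecture}

They verified it numerically for thousands of downsets. They also proved one of its consequences, namely that the projection packing number of the Kneser graph of $\D$ equals $s(\D)$. That parameter lies between the independence number and $\Hof(\D)$. In the other direction, they observed that the fractional independence number, which is an upper bound for $\Hof(\D)$, can exceed $s(\D)$.

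We show that Conjecture \ref{conj} is false. In fact, it fails even for Schrijver's theta number $\vartheta'(\D)$, which satisfies $s(\D)\le\vartheta'(\D)\le\Hof(\D)$ and is defined in Section \ref{sec_pre}. To describe the examples, split $[9]=\{1,\dots,9\}$ into three blocks $T_1,T_2,T_3$ of size three. Call $A\subset[9]$ \emph{heavy} if $|A\cap T_r|\ge2$ for at least two values of $r$, and \emph{light} otherwise. Let $Y$ be an $n$-element set disjoint from $[9]$. For $0<p<1/2$, put $k=\lfloor pn\rfloor$, and let $\D_{n,p}$ consist of the sets $A\cup Z$, where $A\subset[9]$, $Z\subset Y$, and
$$|Z|\le\begin{cases} k & \text{if $A$ is light},\\ k-4 & \text{if $A$ is heavy}.\end{cases}$$
Subsets of light sets are light, so $\D_{n,p}$ is a downset.

\begin{theorem}\label{thm_main}
There is $p_0<1/2$ such that for every $p\in(p_0,1/2)$ there is $\varepsilon>0$ for which
$$\Hof(\D_{n,p})\ge\vartheta'(\D_{n,p})\ge(1+\varepsilon)\,s(\D_{n,p})$$
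holds for all sufficiently large $n$.
\end{theorem}

The number $4$ in the construction is chosen so that, for $p$ near $1/2$, all the stars of $\D_{n,p}$ have nearly the same size. A matrix certifying the bound $s(\D_{n,p})$ must then be nearly tight on all of them, and we show that these requirements are incompatible.

Section \ref{sec_pre} sets up the notation and outlines the argument. In Section \ref{sec_main} we prove two lemmas and deduce Theorem \ref{thm_main} from them. Section \ref{sec_concluding} contains some open problems. A binomial estimate and a compactness lemma are proved in Appendix \ref{app}.

\section{Notations and preparations}\label{sec_pre}

As usual, $I$ is the identity matrix and $J$ is the all-ones matrix. Schrijver's theta number $\vartheta'(\D)$ \cite{mrr,schrijver} is the infimum of all $\theta$ for which there is a real symmetric matrix $N$, indexed by $\D\setminus\{\emptyset\}$, such that
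\begin{equation}\label{theta}
\theta I+N-J\succeq0,\qquad N(S,T)\le0\ \text{ whenever } S\cap T\neq\emptyset.
\end{equation}
Requiring $N(S,T)=0$ in the second condition gives the Lov\'asz theta number $\vartheta(\D)$ \cite{lovasz}. We have
$$s(\D)\le\vartheta'(\D)\le\vartheta(\D)\le\Hof(\D).$$
For the first inequality, evaluate \eqref{theta} on the indicator vector of a largest star. For the last, take $H$ and $\lambda$ as in the introduction. The matrix $H-\lambda I-\frac{1-\lambda}{|\D|}J$ is positive semidefinite, and it suffices to multiply it by $\frac{|\D|}{1-\lambda}$ and delete the row and column of $\emptyset$.

Most of the proof takes place in the space of real functions on $2^{[9]}$. We write $\E$ for the uniform average, $\ip{a}{b}=\E[ab]$, and $\|a\|^2=\ip aa$. Matrices indexed by $2^{[9]}$ act by $(Ma)(A)=\sum_B M(A,B)a(B)$, so
$$\ip{a}{Mb}=2^{-9}\sum_{A,B}M(A,B)\,a(A)\,b(B).$$
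We call $M$ a \emph{Kneser matrix} if it is real and symmetric, and $M(A,B)=0$ whenever $A\cap B\ne\emptyset$. One example is the complementation matrix $C$, defined by $(Ca)(A)=a([9]\setminus A)$. A function $a$ is \emph{even} if $Ca=a$, and \emph{odd} if $Ca=-a$. The \emph{odd part} of $a$ is $(a-Ca)/2$. The constant function $1$ is denoted by $\one$.

Let $x_i(A)=1$ if $i\in A$, and $x_i(A)=-1$ otherwise. For $r=1,2,3$, let $\ell_r=\sum_{i\in T_r}x_i$ and let $g_r$ be the sign of $\ell_r$. The \emph{recursive majority} function
$$g=\tfrac12\,(g_1+g_2+g_3-g_1g_2g_3)$$
is odd, and it equals $1$ on heavy sets and $-1$ on light sets. For $i\in T_r$ we have $\E[g_rx_i]=1/2$. Consequently $\E[g_r\ell_r]=3/2$, and $\E[gx_i]=1/4$ for every $i$. Let $\E_1$ denote the conditional expectation given $A\cap T_1$. The blocks are independent, so for $j\notin T_1$ the formula for $g$ gives
\begin{equation}\label{moments}
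\E_1[g]=\tfrac12g_1,\quad \E_1[gx_j]=\tfrac14,\quad \E_1[g\ell_2^2]=\tfrac32g_1,\quad \E_1[g\ell_2\ell_3]=-\tfrac98g_1.
\end{equation}

We now outline the proof. Suppose that $\vartheta'(\D_{n,p})$ is close to $s(\D_{n,p})$. Averaging a solution of \eqref{theta} over the subsets of $Y$ gives a matrix indexed by $2^{[9]}$. Functions that are constant in $Z$ bound this matrix from below, as in the Hoffman bound. Functions that lie, on each layer of $2^Y$, in the least eigenspace of the Kneser graph bound it from \emph{above}. This reversal of signs is familiar from the spectra of graph products \cite{adfs}. Pairing a Hoffman-type inequality with a second quadratic inequality attached to the low-degree eigenspaces of the Kneser graph is a technique used in \cite{hz,hzhang}.

As $p\to1/2$, the averaged matrix tends to a multiple of $C$. Its first-order term is a Kneser matrix that satisfies one inequality on even functions and another on odd functions. We show that no such matrix exists. Each function that attains equality gives new linear equations for the matrix, as in facial reduction for semidefinite programs \cite{bw}. After three rounds of this, the equations contradict the inequality for even functions.

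\section{The main theorem}\label{sec_main}

We begin with the obstruction on nine points.

\begin{lemma}\label{lem_nine}
There is no Kneser matrix $M$ such that $M\one=-2g$ and
\begin{align}
\ip{a}{Ma}&\le0 &&\text{for every even $a$},\label{even}\\
\ip{a}{Ma}&\ge\|a\|^2 &&\text{for every odd $a$}.\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $M$ exists. A vector on which a semidefinite form vanishes lies in the kernel of that form. Hence:
\begin{enumerate}
\item[(a)] If $a$ is even and $\ip a{Ma}=0$, then $Ma$ is odd.
\item[(b)] If $a$ is odd and $\ip a{Ma}=\|a\|^2$, then the odd part of $Ma$ is $a$.
\end{enumerate}
We also use the following consequence of $M$ being a Kneser matrix.
\begin{enumerate}
\item[(c)] If $a$ is supported on the sets containing $i$, then $Ma$ vanishes on these sets. Thus $\ip a{Ma}=0$, and $Ma$ equals $1-x_i$ times its own odd part.
\end{enumerate}

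\medskip\noindent\emph{Step 1: the functions $x_i$.}
Applying (c) to $1+x_i$ gives
$$0=\ip{\one}{M\one}+2\ip{x_i}{M\one}+\ip{x_i}{Mx_i}=0-1+\ip{x_i}{Mx_i}.$$
By (b), the odd part of $M(1+x_i)$ is therefore $x_i-2g$. Using (c) again,
\begin{equation}\label{Mxi}
M(1+x_i)=(1-x_i)(x_i-2g)=-(1-x_i)(1+2g).
\end{equation}
Subtracting $M\one=-2g$, we obtain
\begin{equation}\label{Mx}
Mx_i=x_i-1+2gx_i.
\end{equation}

\medskip\noindent\emph{Step 2: an even function of one block.}
Put $d(A)=|A\cap T_1|$. Let $h$ be the indicator of $d\in\{1,2\}$, and let $e$ be the indicator of $d=1$. The function $h$ is even. Summing \eqref{Mxi} over $i\in T_1$ gives
$$Md=-(3-d)(1+2g).$$
If $A$ and $B$ are disjoint, then $d(A)+d(B)\le3$, and in this range
$$2h(A)h(B)=e(A)d(B)+d(A)e(B).$$
Hence $\ip h{Mh}=\ip e{Md}=-2\,\E[e(1+2g)]$. This is zero, because $\E_1[1+2g]=1+g_1$ vanishes when $d=1$. By (a), the function $Mh$ is odd.

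If $d(A)=3$, then $h(B)=0$ for all $B$ disjoint from $A$, so $(Mh)(A)=0$. If $d(A)=2$, then $h(B)=d(B)$ for all $B$ disjoint from $A$, so $(Mh)(A)=(Md)(A)=-1-2g(A)$. Since $Mh$ is odd, these values determine it:
\begin{equation}\label{Mh}
Mh=-h(g_1+2g).
\end{equation}

\medskip\noindent\emph{Step 3: the functions $hx_j$.}
Let $j\notin T_1$. The function $hx_j$ is odd, and $\|hx_j\|^2=\E h=3/4$. By \eqref{Mh} and \eqref{moments},
$$\ip{hx_j}{Mh}=-2\,\E[hx_jg]=-\tfrac38.$$
Applying (c) to $h(1+x_j)$ now gives $\ip{hx_j}{M(hx_j)}=3/4$. By (b), the odd part of $M(h(1+x_j))$ is $hx_j+Mh$. So (c) yields
$$M\big(h(1+x_j)\big)=(1-x_j)\,h\,(x_j-g_1-2g).$$
Subtracting \eqref{Mh} and comparing with \eqref{Mx}, we find that
\begin{equation}\label{Mhx}
M(hx_j)=h\cdot Mx_j+hg_1x_j.
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
Define functions $\alpha$, $\beta$ and $\kappa=\alpha+\beta$ of $d$ by the following table.
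$$\begin{array}{c|cccc}
d&0&1&2&3\\ \hline
\text{probability}&1/8&3/8&3/8&1/8\\
g_1&-1&-1&1&1\\
\alpha=\frac92-6d&9/2&-3/2&-15/2&-27/2\\
\beta&0&2&6&0\\
\kappa&9/2&1/2&-3/2&-27/2
\end{array}$$
Then $\beta h=\beta$, and
\begin{equation}\label{table}
\E\kappa=-\tfrac32,\qquad \E[\kappa g_1]=-3,\qquad \E[\beta g_1]=\tfrac32.
\end{equation}
For disjoint $A$ and $B$ we have $4d(A)d(B)=\beta(A)h(B)+h(A)\beta(B)$. Since $\ell_1=2d-3$, it follows that
$$\ell_1(A)\ell_1(B)=\alpha(A)+\alpha(B)+\beta(A)h(B)+h(A)\beta(B).$$
Let $y,z\in\{\ell_2,\ell_3\}$. Multiplying the last identity by $M(A,B)y(A)z(B)$ and summing, we get
$$\ip{\ell_1y}{M(\ell_1z)}=\Phi(y,z)+\Phi(z,y),$$
where $\Phi(y,z)=\ip{\alpha y}{Mz}+\ip{\beta y}{M(hz)}$. By \eqref{Mx} and \eqref{Mhx}, we have $Mz=z-3+2gz$ and $M(hz)=h\cdot Mz+hg_1z$. Also $\E_1y=0$. Therefore
$$\Phi(y,z)=\E[\kappa yz(1+2g)]+\E[\beta g_1yz],$$
which is symmetric in $y$ and $z$. From \eqref{moments} and \eqref{table},
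$$\Phi(\ell_2,\ell_2)=3\big(\E\kappa+\E[\kappa g_1]+\E[\beta g_1]\big)=-9,\qquad
\Phi(\ell_2,\ell_3)=-\tfrac94\,\E[\kappa g_1]=\tfrac{27}4.$$
Thus
$$\ip{\ell_1\ell_2}{M(\ell_1\ell_2)}=-18,\qquad \ip{\ell_1\ell_2}{M(\ell_1\ell_3)}=\tfrac{27}2.$$
The hypotheses are symmetric in the three blocks, so these two formulas remain true when the blocks are permuted. The even function $u=\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3$ therefore satisfies
$$\ip u{Mu}=3\cdot(-18)+6\cdot\tfrac{27}2=27>0,$$
contrary to \eqref{even}.
\end{proof}

The second lemma passes from $\D_{n,p}$ to a matrix indexed by $2^{[9]}$. For $0<p<1/2$, define
\begin{equation}\label{params}
\rho=\frac p{1-p},\quad \tau=\frac{1-\rho^4}{1+\rho^4},\quad \omega=1-\tau g,\quad
\sigma=\max\Big\{p,\ \frac12-\frac\tau8\Big\},\quad \delta=\frac\sigma p-1.
\end{equation}
Note that $\E\omega=1$ and $\delta\ge0$.

\begin{lemma}\label{lem_reduce}
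Fix $0<p<1/2$, and suppose that $\liminf_{n\to\infty}\vartheta'(\D_{n,p})/s(\D_{n,p})=1$. Then there is a real symmetric matrix $K$ indexed by $2^{[9]}$ such that $K(A,B)\le0$ whenever $A\cap B\ne\emptyset$, and every function $a$ satisfies
\begin{equation}\label{sandwich}
(\E[\omega a])^2-\sigma\,\E[\omega a^2]\ \le\ \ip a{Ka}\ \le\ \frac\sigma\rho\,\E[\omega a^2]+2^9\delta\,\|a\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\D=\D_{n,p}$. For $A\subset[9]$, let $\mathcal Z_A$ be the family of nonempty $Z\subset Y$ with $A\cup Z\in\D$, and put
$$\omega_n(A)=\frac{2^9\,|\mathcal Z_A|}{|\D|},\qquad
\omega_n'(A)=\frac{2^9}{|\D|}\sum_{Z\in\mathcal Z_A}\Big(\frac n{|Z|}-1\Big).$$
Lemma \ref{lem_binomial} in the appendix shows that $\omega_n\to\omega$, $\omega'_n\to\omega/\rho$ and $s(\D)/|\D|\to\sigma$. So, along a subsequence of values of $n$, we can choose solutions $(\theta,N)$ of \eqref{theta} with $\sigma_n:=\theta/|\D|\to\sigma$. Define the symmetric matrices
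\begin{align*}
K_n(A,B)&=\frac{2^9}{|\D|^2}\sum_{Z\in\mathcal Z_A}\sum_{Z'\in\mathcal Z_B}N(A\cup Z,\,B\cup Z'),\\
L_n(A,B)&=\frac{2^9}{|\D|^2}\sum_{Z\in\mathcal Z_A}\sum_{Z'\in\mathcal Z_B}\frac{n\,|Z\cap Z'|}{|Z|\,|Z'|}\,N(A\cup Z,\,B\cup Z').
\end{align*}
By the sign condition in \eqref{theta}, we have $K_n(A,B)\le0$ if $A\cap B\neq\emptyset$, and all entries of $L_n$ are nonpositive.

We test \eqref{theta} on vectors that vanish on the sets with $Z=\emptyset$. The vector with entry $a(A)$ at $A\cup Z$, for $Z\in\mathcal Z_A$, gives
\begin{equation}\label{first}
0\le\sigma_n\E[\omega_na^2]+\ip a{K_na}-(\E[\omega_na])^2.
\end{equation}
Next, for $y\in Y$ and nonempty $Z\subset Y$, let
$$f_y(Z)=\sqrt n\,\Big(\frac{|Z\cap\{y\}|}{|Z|}-\frac1n\Big).$$
The sum of $f_y(Z)$ over the sets $Z$ of any given size is zero. Hence the vector with entries $a(A)f_y(Z)$ is annihilated by $J$. Moreover,
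$$\sum_{y\in Y}f_y(Z)f_y(Z')=\frac{n\,|Z\cap Z'|}{|Z|\,|Z'|}-1.$$
Testing \eqref{theta} on these $n$ vectors and summing over $y$, we obtain
\begin{equation}\label{second}
0\le\sigma_n\E[\omega_n'a^2]+\ip a{L_na}-\ip a{K_na}.
\end{equation}

Add \eqref{first} and \eqref{second} with $a=\one$. Since $1+1/\rho=1/p$, the result is
$$-\ip\one{L_n\one}\le\sigma_n\E[\omega_n+\omega_n']-(\E\omega_n)^2=\delta+o(1).$$
The entries of $L_n$ all have the same sign, so for every $a$,
$$|\ip a{L_na}|\le(\delta+o(1))\max_Aa(A)^2\le2^9(\delta+o(1))\,\|a\|^2.$$
Now \eqref{first} and \eqref{second} show that the matrices $K_n$ are bounded, and that any limit point $K$ of them satisfies \eqref{sandwich}.
\end{proof}

It remains to let $p$ tend to $1/2$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that the theorem is false. Since $\vartheta'\ge s$, the hypothesis of Lemma \ref{lem_reduce} then holds for a sequence of values of $p$ increasing to $1/2$. For each of them, put $t=1-2p$ and let $K$ be the matrix given by that lemma. All asymptotic notation below refers to $t\to0$ along this sequence.

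We have $\rho=(1-t)/(1+t)$, and so
$$\tau=\frac{4t+4t^3}{1+6t^2+t^4}=4t+O(t^3).$$
It follows from \eqref{params} that
\begin{equation}\label{asym}
\sigma=\frac{1-t}2+O(t^3),\qquad \delta=O(t^3),\qquad \frac\sigma\rho=\frac{1+t}2+O(t^3).
\end{equation}

We first estimate the row sums of $K$. Let $W$ be the diagonal matrix with entries $\omega(A)$, and let $Q=\frac\sigma\rho W+2^9\delta I-K$. By \eqref{sandwich},
$$0\le\ip a{Qa}\le(1+\delta)\,\E[\omega a^2]+2^9\delta\,\|a\|^2-(\E[\omega a])^2.$$
So $Q$ is positive semidefinite, its operator norm $\|Q\|$ is $O(1)$, and $\ip\one{Q\one}\le(2^9+1)\delta=O(t^3)$. Therefore $\|Q\one\|^2\le\|Q\|\,\ip\one{Q\one}=O(t^3)$, and
$$K\one=\frac\sigma\rho\,(1-\tau g)+O(t^{3/2})=\frac{1+t}2-2tg+O(t^{3/2}).$$

Now define
$$M_t=\frac1t\Big(K-\frac{1+t}2\,C\Big).$$
If $a$ is even or odd, then $a^2$ is even and hence orthogonal to $g$, so $\E[\omega a^2]=\|a\|^2$. The formula for $K\one$, together with \eqref{sandwich} and \eqref{asym}, gives
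\begin{equation}\label{approx}
\begin{aligned}
M_t\one&=-2g+o(1),\\
\ip a{M_ta}&\le o(1)\,\|a\|^2&&\text{for every even $a$},\\
\ip a{M_ta}&\ge(1-o(1))\,\|a\|^2&&\text{for every odd $a$}.
\end{aligned}
\end{equation}

The entries $M_t(A,B)$ with $A\cap B\ne\emptyset$ are nonpositive. We claim that they tend to zero. Indeed, for each $i\in[9]$, by \eqref{approx} and $\E[gx_i]=1/4$,
$$2^{-7}\sum_{A,B\ni i}M_t(A,B)=\ip\one{M_t\one}+2\ip{x_i}{M_t\one}+\ip{x_i}{M_tx_i}\ge0-1+1-o(1).$$
This proves the claim. Replacing these entries by zero, we obtain Kneser matrices that still satisfy \eqref{approx}. By Lemma \ref{lem_compact} in the appendix, they are bounded, so they have a limit point $M$. Then $M$ is a Kneser matrix with $M\one=-2g$ that satisfies \eqref{even} and \eqref{odd}. This contradicts Lemma \ref{lem_nine}.
\end{proof}

\section{Concluding Remarks}\label{sec_concluding}

By the theorem of Ellis, Filmus and Friedgut \cite{eff}, the Kneser graph of every downset has projection packing number $s(\D)$. Theorem \ref{thm_main} therefore separates this parameter from both theta numbers on such graphs.

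Our proof takes two limits and gives no explicit value of $p_0$, $\varepsilon$ or $n$. It would be interesting to find a counterexample small enough to be checked numerically. It is also natural to ask how large the gap can be.

\begin{problem}
Determine the supremum of $\Hof(\D)/s(\D)$ over all downsets $\D$.
\end{problem}

In the correlation form of Chv\'atal's conjecture \cite{fkkk}, the relevant quantity is $|\D|/2-s(\D)$. One may ask whether the Hoffman bound always recovers a constant fraction of it. Deeper recursive majorities are natural test cases.

\begin{problem}
Is there an absolute constant $c>0$ such that every downset $\D$ satisfies $|\D|/2-\Hof(\D)\ge c\,\big(|\D|/2-s(\D)\big)$?
\end{problem}

Finally, Conjecture~I of \cite{eff} asserts that the inertia bound is tight for every downset. Our argument does not settle it, because the averaging in Lemma \ref{lem_reduce} relies on positive semidefiniteness.

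\appendix

\section{Technical lemmas}\label{app}

The first lemma uses the notation of \eqref{params} and of the proof of Lemma \ref{lem_reduce}.

\begin{lemma}\label{lem_binomial}
For fixed $0<p<1/2$ and $n\to\infty$, we have $\omega_n\to\omega$, $\omega'_n\to\omega/\rho$, and $s(\D_{n,p})/|\D_{n,p}|\to\sigma$.
\end{lemma}

\begin{proof}
Recall that $k=\lfloor pn\rfloor$. For $1\le i\le k$, the ratio $\binom n{i-1}/\binom ni=i/(n-i+1)$ is at most $\rho$, and it tends to $\rho$ when $k-i$ is fixed. By dominated convergence, for each fixed $j\ge0$,
$$\sum_{i\le k-j}\binom ni=(1+o(1))\,\frac{\rho^j}{1-\rho}\binom nk.$$
Choose $A\cup Z$ uniformly from $\D_{n,p}$. The cases $j=0$ and $j=4$ show that a given heavy set is asymptotically $\rho^4$ times as likely to be $A$ as a given light set. Half of the subsets of $[9]$ are heavy, and $(1-\tau)/(1+\tau)=\rho^4$. So the distribution of $A$ tends to $2^{-9}\omega$.

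The same bound on the ratios shows that, given $A$, the probability that $|Z|\le k-\sqrt n$ is $O(\rho^{\sqrt n})=o(1/n)$. Outside this event, $Z$ is nonempty and $|Z|/n=p+o(1)$. On this event, $n/|Z|\le n$ whenever $Z\ne\emptyset$. Hence $\omega_n\to\omega$ and $\omega_n'\to(1/p-1)\,\omega=\omega/\rho$.

By symmetry, a given point of $Y$ lies in $Z$ with probability $p+o(1)$. The probability that a given point $i\in[9]$ lies in $A$ tends to $\E[\omega(1+x_i)/2]=1/2-\tau/8$. The larger of these two limits is $\sigma$.
\end{proof}

\begin{lemma}\label{lem_compact}
Let $c>0$. Consider the Kneser matrices $M$ such that $\|M\one\|\le c$, $\ip a{Ma}\le c\|a\|^2$ for every even $a$, and $\ip a{Ma}\ge-c\|a\|^2$ for every odd $a$. These matrices form a bounded set.
\end{lemma}

\begin{proof}
Write $a=a_0+a_1$, with $a_0$ even and $a_1$ odd. Since $M$ is symmetric,
$$\ip a{MCa}=\ip{a_0}{Ma_0}-\ip{a_1}{Ma_1}\le c\|a\|^2.$$
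So the quadratic form $q(a)=c\|a\|^2-\ip a{MCa}$ is positive semidefinite.

For $S\subset[9]$, let $\varphi_S$ be the indicator of the sets containing $S$. If $A\supset S$ and $B$ is disjoint from $A$, then $(C\varphi_S)(B)=1$. Hence $\ip{\varphi_S}{MC\varphi_S}=\ip{\varphi_S}{M\one}$, which gives $q(\varphi_S)\le2c$. The functions $\varphi_S$ form a basis, so the Cauchy--Schwarz inequality bounds all coefficients of $q$ in terms of $c$. Thus the symmetric part of $MC$ is bounded.

The $(A,B)$ entry of $MC$ is $M(A,[9]\setminus B)$, which vanishes unless $A\subset B$. So $MC$ is triangular with respect to any linear order that extends inclusion. Each nonzero entry of $MC$ is therefore equal to, or twice, the corresponding entry of its symmetric part. Hence $MC$ is bounded, and so is $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adfs} N. Alon, I. Dinur, E. Friedgut and B. Sudakov, Graph products, Fourier analysis and spectral techniques, \emph{Geom. Funct. Anal.} 14 (2004), 913--940.

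\bibitem{bw} J. Borwein and H. Wolkowicz, Regularizing the abstract convex program, \emph{J. Math. Anal. Appl.} 83 (1981), 495--530.

\bibitem{cll} F. Chang, H. Liu and M. Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, arXiv:2609.19123.

\bibitem{chvatal} V. Chv\'atal, Intersecting families of edges in hypergraphs having the hereditary property, in \emph{Hypergraph Seminar}, Lecture Notes in Math. 411, Springer, 1974, 61--66.

\bibitem{triangle} D. Ellis, Y. Filmus and E. Friedgut, Triangle-intersecting families of graphs, \emph{J. Eur. Math. Soc.} 14 (2012), 841--885.

\bibitem{eff} D. Ellis, Y. Filmus and E. Friedgut, Chv\'atal's conjecture: a proof from The Book, arXiv:2609.28404.

\bibitem{efp} D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011), 649--682.

\bibitem{fkkk} E. Friedgut, J. Kahn, G. Kalai and N. Keller, Chv\'atal's conjecture and correlation inequalities, \emph{J. Combin. Theory Ser. A} 156 (2018), 22--43.

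\bibitem{hzhang} H. Huang and Y. Zhang, On a $d$-degree Erd\H os--Ko--Rado Theorem, arXiv preprint, 2024.

\bibitem{hz} H. Huang and Y. Zhao, Degree versions of the Erd\H os--Ko--Rado theorem and Erd\H os hypergraph matching conjecture, \emph{J. Combin. Theory Ser. A} 150 (2017), 233--247.

\bibitem{keevash} P. Keevash, On Kahn's flow conjecture, arXiv:2609.23595.

\bibitem{lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{mrr} R. J. McEliece, E. R. Rodemich and H. C. Rumsey, The Lov\'asz bound and some generalizations, \emph{J. Combin. Inform. System Sci.} 3 (1978), 134--152.

\bibitem{schrijver} A. Schrijver, A comparison of the Delsarte and Lov\'asz bounds, \emph{IEEE Trans. Inform. Theory} 25 (1979), 425--429.

\bibitem{wilson} R. M. Wilson, The exact bound in the Erd\H os--Ko--Rado theorem, \emph{Combinatorica} 4 (1984), 247--257.

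\end{thebibliography}

\end{document}
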